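\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,url}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\mF{\mathcal F}
\newcommand\mC{\mathcal C}
\newcommand\mL{\mathcal L}
\newcommand\bR{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of the hybrid Elias-Plotkin bound for non-binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaipa's hybrid Elias-Plotkin bound is a convex upper bound on the asymptotic rate of non-binary codes which lies below both the Elias and the Plotkin bounds. We give a short, self-contained proof of this theorem. The upper bound comes from a single inner product estimate. All its other properties come from one observation: the ratio of the Elias bound to the Plotkin bound is a convex function of the square root of the Plotkin bound, and a symmetry locates its minimum. The proof needs neither an optimization over anticodes nor a study of the inflection point of the Elias bound.
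\end{abstract}
\begin{IEEEkeywords} information rate, Elias bound, Plotkin bound, convexity.
\end{IEEEkeywords}

\section{Introduction} \label{intro}

Fix an alphabet $\mF$ with $q \geq 2$ symbols and put $\theta = 1-1/q$. Write $A_q(n,d)$ for the largest number of words in $\mF^n$ with pairwise Hamming distances at least $d$. We are concerned with upper bounds on the asymptotic rate
\[ \alpha(x) = \limsup_{n \to \infty} n^{-1} \log_q A_q(n,xn), \quad x \in [0,1]. \]
In terms of the entropy function
\[ H_q(z) = z \log_q(q-1) - z \log_q z - (1-z) \log_q(1-z), \]
the Hamming bound is $\alpha_H(x) = 1-H_q(x/2)$. The Singleton bound is $1-x$. The Plotkin and Elias bounds are
\[ \alpha_P(x) = 1-x/\theta, \qquad \alpha_E(x) = 1-H_q\big(\theta - \sqrt{\theta^2-x\theta}\big), \qquad x \in [0,\theta]. \]
Kaipa \cite{K} combined these bounds in pairs. The second of the following theorems is the main result of \cite{K}.

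\begin{theorem} \label{HSthm} (hybrid Hamming-Singleton bound \cite{K}) We have $\alpha \leq \alpha_{HS}$ on $[0,1]$, where
\[ \alpha_{HS}(x) = \begin{cases} \alpha_H(x) &\text{if } x \in [0,2/q], \\ (1-x) H_q(1) &\text{if } x \in [2/q,1]. \end{cases} \]
Moreover $\alpha_{HS}(x) \leq \min\{\alpha_H(x),1-x\}$, and $\alpha_{HS}$ is convex on $[0,1]$ and continuously differentiable on $(0,1]$.
\end{theorem}

\begin{theorem} \label{EPthm} (hybrid Elias-Plotkin bound \cite{K}) Let $q>2$ and $x_0 = \tfrac{2q-3}{q(q-1)}$. We have $\alpha \leq \alpha_{EP}$ on $[0,\theta]$, where
\[ \alpha_{EP}(x) = \begin{cases} \alpha_E(x) &\text{if } x \in [0,x_0], \\ (\theta-x) \tfrac{(q-1)H_q(1)}{q-2} &\text{if } x \in [x_0,\theta]. \end{cases} \]
Moreover $\alpha_{EP} \leq \alpha_E$, strictly on $(x_0,\theta)$, and $\alpha_{EP} \leq \alpha_P$, strictly on $(0,\theta)$. The function $\alpha_{EP}$ is convex on $[0,\theta]$ and continuously differentiable on $(0,\theta]$.
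\end{theorem}

Convex always means $\cup$-convex. The point $x=0$ has to be left out of the differentiability statements, because $\alpha_H$ and $\alpha_E$ have infinite slope there.

The proof of Theorem \ref{EPthm} in \cite{K} has three stages. The first optimizes over products of anticodes and leads to Theorem \ref{HSthm} (Lemmas 1--3 and Theorem 3 there). The second bounds the size of a code inside an Ahlswede-Khachatrian anticode \cite{AK} by counting symbols in each coordinate, and finds the largest admissible diameter (Theorem 4, Lemma 4 and Proposition 1). The third locates the inflection point of $\alpha_E$ and then compares $\alpha_{EP}$ with $\alpha_E$ by a further analysis of signs (Lemma 5 and Theorem 5).

We prove Theorem \ref{EPthm} from two short lemmas, without using Theorem \ref{HSthm}. For $x \in [0,\theta]$ and $s \in (0,1]$ put
\begin{equation} \label{eq:g}
\rho = \sqrt{1-x/\theta}, \qquad g(s) = \frac{1-H_q(\theta-\theta s)}{s^2},
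\end{equation}
and define $g(0)$ by continuity. Then
\begin{equation} \label{eq:PE}
\alpha_P(x) = \rho^2, \qquad \alpha_E(x) = \rho^2 g(\rho).
\end{equation}
Lemma \ref{count} says that $\alpha(x) \leq \rho^2 g(s)$ whenever $0<\rho \leq s<1$. It takes the place of the first two stages. Lemma \ref{ratio} says that $g$ is convex, with its minimum at $\tfrac{q-2}{q-1}$. It takes the place of the third. The advantage of $g$ over $\alpha_E$ is that it is convex on its whole domain, so there is no inflection point to find.

The ingredients have a history. The sets over which we average in Lemma \ref{count} are products of a ball and a full Hamming space, as in \cite{AK}, \cite{LL} and \cite{K}. We count the codewords in such a set by shifting the origin, which is the device used in geometric proofs of the Johnson bound; see Guruswami and Sudan \cite{GS}, who also treat a weighted version. Up to a constant factor, $g$ is a binary relative entropy divided by a squared deviation. The location of its minimum goes back to Hoeffding \cite[proof of Theorem 1]{H}; see also \cite{OW}. We prove everything we need except the standard volume formula \eqref{eq:ball}.

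The inequality $\alpha \leq \alpha_{EP}$ can also be deduced from stronger and harder results. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii \cite[Section 5.6]{ABCR} show that the linear programming bound of Ben-Haim and Litsyn \cite{BL} is at most $\alpha_{EP}$. Alternatively, one can apply the criterion of Alrabiah and Guruswami \cite[Proposition 27]{AG} to a channel with errors and erasures. That criterion rests on a data processing inequality and the strong converse to the channel coding theorem.

In Section \ref{cyl} we prove Lemma \ref{count}. Section \ref{proofs} contains Lemma \ref{ratio} and the proofs of both theorems. Section \ref{convx} relates the argument to the convexity conjecture of \cite{K}.

\section{Size of codes in a cylinder} \label{cyl}

Let $V_q(m,r)$ be the number of words within distance $r$ of a given word of $\mF^m$. It is well known \cite[Chapter 5]{vL} that
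\begin{equation} \label{eq:ball}
m^{-1} \log_q V_q(m,r) \to H_q(z) \quad \text{if } m \to \infty \text{ and } r/m \to z \in (0,\theta).
\end{equation}
For $m \leq n$ let $\pi: \mF^n \to \mF^m$ be the projection on the first $m$ coordinates. The \emph{cylinder} with center $y \in \mF^m$ and real radius $r$ is
\[ \mL_y = \{ c \in \mF^n : d(\pi(c),y) \leq r \}. \]
Each word of $\mF^n$ lies in exactly $V_q(m,r)$ of these $q^m$ cylinders. So if no cylinder contains more than $n$ words of a code $\mC$, then $|\mC| \, V_q(m,r) \leq n q^m$. Suppose this hypothesis holds for all large $n$ and all codes of minimum distance at least $xn$, with $m/n \to \mu>0$ and $r/m \to z \in (0,\theta)$. Then \eqref{eq:ball} gives
\begin{equation} \label{eq:avg}
\alpha(x) \leq \mu \, (1-H_q(z)).
\end{equation}
This is the usual Bassalygo-Elias averaging argument.

\begin{lemma} \label{count}
Let $x \in (0,\theta)$ and let $\rho$ be as in \eqref{eq:g}. Then $\alpha(x) \leq \rho^2 g(s)$ for every $s \in [\rho,1)$.
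\end{lemma}
\begin{IEEEproof}
Let $\mC \subset \mF^n$ have minimum distance at least $xn$, and take
\[ m = \lceil \rho^2 n/s^2 \rceil \leq n, \qquad r = \theta \big( (1-s)m - 1/s \big). \]
Represent the symbols of $\mF$ by the $q$ unit vectors of a regular simplex in $\bR^{q-1}$, so that distinct symbols have inner product $-1/(q-1) = 1-1/\theta$. By concatenation, each $c \in \mF^n$ gives a vector $v_c \in \bR^{(q-1)n}$. Each $y \in \mF^m$ gives a vector $v_y$ in the same space, with zeros in the last $n-m$ blocks. For $c,c' \in \mL_y$ we have
\[ \langle v_c,v_{c'} \rangle = n - d(c,c')/\theta, \qquad \langle v_c,v_y \rangle \geq m - r/\theta = sm+1/s, \qquad \langle v_y,v_y \rangle = m. \]
Since $s^2 m \geq \rho^2 n = n - xn/\theta$, it follows that
\[ \langle v_c - s v_y, \, v_{c'} - s v_y \rangle \leq n - \frac{d(c,c')}{\theta} - s^2 m - 2 \leq \frac{xn - d(c,c')}{\theta} - 2. \]
The right side is at most $-2$ for distinct codewords, and at most $n-2$ when $c=c'$. If $\mC \cap \mL_y$ has $L$ elements, summing over its $L^2$ ordered pairs gives
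\[ 0 \leq \Big\| \sum_{c \in \mC \cap \mL_y} (v_c - s v_y) \Big\|^2 \leq Ln - 2L^2. \]
Hence $L \leq n$, and \eqref{eq:avg} applies with $\mu = \rho^2/s^2$ and $z = \theta - \theta s$.
\end{IEEEproof}

\section{Proofs of the two hybrid bounds} \label{proofs}

It suffices to prove each upper bound in the interior of its interval. Indeed, both bounds equal $1$ at $x=0$, and the right endpoint follows because $\alpha$ is non-increasing and the bounds are continuous. In both proofs we use the value
\begin{equation} \label{eq:val}
1 - H_q(1/q) = (1-2/q) H_q(1),
\end{equation}
which is read off from the definition of $H_q$.

\subsection{Proof of Theorem \ref{HSthm}}

For $x \in (0,1)$ take
\[ z = \min\{x/2,1/q\}, \qquad m = \big\lceil \tfrac{1-x}{1-2z} \, n \big\rceil \leq n, \qquad r = zm-1. \]
Two words of a cylinder are at distance at most $n-m+2r < xn$, so a cylinder contains at most one codeword. By \eqref{eq:avg} and \eqref{eq:val},
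\[ \alpha(x) \leq \tfrac{1-x}{1-2z} (1-H_q(z)) = \alpha_{HS}(x). \]
At $x=2/q$ the convex function $\alpha_H$ has value $(1-2/q)H_q(1)$ and slope $-H_q(1)$. Thus $\alpha_{HS}$ is $\alpha_H$ continued along a tangent line. It is therefore convex, continuously differentiable on $(0,1]$, and at most $\alpha_H$. It also lies below its own chord $1-x$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{EPthm}}

Let $q>2$ and put $s_0 = \tfrac{q-2}{q-1}$, so that $\theta - \theta s_0 = 1/q = 1-\theta$.

\begin{lemma} \label{ratio}
The function $g$ is smooth on $[0,1)$, with $g''>0$ and $g'(s_0)=0$.
\end{lemma}
\begin{IEEEproof}
For $z \in (0,1)$ let
\[ k(z) = -H_q''(z) = \frac{1}{\ln q} \Big( \frac1z + \frac1{1-z} \Big). \]
Clearly $k''>0$ and $k'(1-z) = -k'(z)$. Since $H_q(\theta)=1$ and $H_q'(\theta)=0$, Taylor's formula at $\theta$ with integral remainder gives
\[ g(s) = \theta^2 \int_0^1 (1-t) \, k(\theta - t \theta s) \, dt, \qquad s \in [0,1). \]
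Differentiating under the integral sign, we see that $g$ is smooth, that $g''>0$, and that
\[ g'(s_0) = -\theta^3 \int_0^1 t(1-t) \, k'(\theta - t \theta s_0) \, dt. \]
Here $z = \theta - t\theta s_0$ runs linearly from $\theta$ to $1-\theta$. Replacing $t$ by $1-t$ therefore replaces $z$ by $1-z$ and changes the sign of the integrand. So the integral is zero.
\end{IEEEproof}

Thus $g$ decreases strictly on $[0,s_0]$, and increases strictly on $[s_0,1]$ to the value $g(1)=1$. Define
\[ G(s) = g(\max\{s,s_0\}), \qquad s \in [0,1]. \]
Since $\theta(1-s_0^2) = x_0$, the condition $x \leq x_0$ is the same as $\rho \geq s_0$. By \eqref{eq:val} we have $g(s_0) = \theta H_q(1)/s_0$, so $\rho^2 g(s_0) = (\theta-x)H_q(1)/s_0$ is the linear part of $\alpha_{EP}$. Together with \eqref{eq:PE}, this shows that
\begin{equation} \label{eq:EP}
\alpha_{EP}(x) = \rho^2 G(\rho), \qquad x \in [0,\theta].
\end{equation}

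\emph{The upper bound}: For $x \in (0,\theta)$, take $s = \max\{\rho,s_0\}$ in Lemma \ref{count}.

\emph{Comparison with the Elias and Plotkin bounds}: We have $G \leq g$, strictly on $[0,s_0)$, and $G \leq 1$, strictly on $[0,1)$. Now compare \eqref{eq:EP} with \eqref{eq:PE}.

\emph{Differentiability and convexity}: By Lemma \ref{ratio}, the derivative $G'$ exists on $[0,1)$ and is continuous, non-negative and non-decreasing. Differentiating \eqref{eq:EP} gives
\[ -\theta \, \alpha_{EP}'(x) = G(\rho) + \tfrac12 \rho \, G'(\rho), \qquad x \in (0,\theta], \]
where the case $x=\theta$ holds because $G$ is constant near $0$. The right side is a continuous non-decreasing function of $\rho$, and $\rho$ decreases as $x$ increases. Hence $\alpha_{EP}'$ is continuous and non-decreasing on $(0,\theta]$. As $\alpha_{EP}$ is continuous at $0$, it is convex on $[0,\theta]$. \hfill\IEEEQED

\section{On the convexity conjecture} \label{convx}

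Kaipa conjectures that $\alpha(x)/(\theta-x)$ is non-increasing \cite[Conjecture 1]{K}. He observes that this and the Elias bound would give
\[ \frac{\alpha(x)}{\theta-x} \leq \frac{\alpha_E(y)}{\theta-y}, \qquad 0 < y \leq x < \theta. \]
Under the substitution $y = \theta(1-s^2)$, this family of inequalities is exactly Lemma \ref{count}. Our proof establishes the family directly, but it does not settle the conjecture. The same substitution recovers the formula of \cite[Theorem 5]{K}.

\begin{corollary}
Let $q>2$. For $x \in [0,\theta)$,
\[ \alpha_{EP}(x) = \min_{y \in [0,x]} \frac{(\theta-x) \, \alpha_E(y)}{\theta-y}. \]
Moreover, $\alpha_{EP}$ is the largest convex function on $[0,\theta]$ which is at most $\alpha_E$.
\end{corollary}
\begin{IEEEproof}
The minimum equals $\rho^2 \min_{s \in [\rho,1]} g(s) = \rho^2 G(\rho)$. A convex function below $\alpha_E$ is at most $\alpha_E = \alpha_{EP}$ on $[0,x_0]$. On $[x_0,\theta]$ it lies below the segment joining $(x_0,\alpha_E(x_0))$ to $(\theta,0)$, which is the graph of $\alpha_{EP}$ there.
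\end{IEEEproof}

\begin{thebibliography}{10}

\bibitem{K} K.~Kaipa, ``An improvement of the asymptotic Elias bound for non-binary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. Statement numbers refer to arXiv:1705.07785.

\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian, ``The diametric theorem in Hamming spaces---optimal anticodes,'' \emph{Adv. in Appl. Math.}, vol.~20, pp.~429--449, 1998.

\bibitem{LL} T.~Laihonen and S.~Litsyn, ``On upper bounds for minimum distance and covering radius of non-binary codes,'' \emph{Des. Codes Cryptogr.}, vol.~14, pp.~71--80, 1998.

\bibitem{GS} V.~Guruswami and M.~Sudan, ``Extensions to the Johnson bound,'' manuscript, Feb. 2001.

\bibitem{H} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{OW} E.~Ordentlich and M.~J. Weinberger, ``A distribution dependent refinement of Pinsker's inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1836--1840, 2005.

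\bibitem{ABCR} A.~Akhiiarov, P.~Boyvalenkov, D.~Cherkashin, and A.~Raigorodskii, ``Envelopes of upper bounds for nonbinary constant-weight and constant-composition codes,'' arXiv:2609.23869, 2026.

\bibitem{BL} Y.~Ben-Haim and S.~Litsyn, ``A new upper bound on the rate of non-binary codes,'' \emph{Adv. Math. Commun.}, vol.~1, pp.~83--92, 2007.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.

\bibitem{vL} J.~H. van Lint, \emph{Introduction to Coding Theory}, 3rd ed. Berlin: Springer, 1999.

\end{thebibliography}
\end{document}
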